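# Steering Localized Coherent Structures of Ishimori Equation I by Time Dependent Boundaries: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dromions and lumps of Ishimori equation I are sustained by two boundary functions, and they have been constructed by prescribing special boundaries. We solve the converse problem of deciding which structures the boundaries can produce from a given one. We allow structures of any rank $N$, with arbitrary rapidly decreasing profiles and no smallness condition. Each carries two conserved Hermitian $N\times N$ matrices. We prove that one structure can be steered arbitrarily close to another of the same rank if and only if the matrices of the second lie in the closure of the $GL(N,\mathbb C)$ orbit of those of the first. The steering takes any prescribed time, uses smooth compactly supported boundaries, and keeps the spin field smooth. In particular, boundaries can undo dispersion and can grow an approximate lump from an arbitrarily weak ripple.

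## 1. Introduction

Ishimori [1] extended the integrable Heisenberg ferromagnet to the plane. In light cone coordinates, Ishimori equation I (IE I) for the unit spin vector $S$ reads

$$S_t=S\wedge(S_{\xi\xi}+S_{\eta\eta})+\phi_\xi S_\xi-\phi_\eta S_\eta,\qquad \phi_{\xi\eta}=\rho:=S\cdot S_\xi\wedge S_\eta .\tag{1.1}$$

The integral of $\rho/4\pi$ is the topological charge. The field $\phi$ is fixed by two real functions, the boundaries:

$$\phi_\xi=m_1(\xi,t)+\int_{-\infty}^{\eta}\rho\,d\eta,\qquad \phi_\eta=m_2(\eta,t)+\int_{-\infty}^{\xi}\rho\,d\xi .\tag{1.2}$$

Konopelchenko and Matkarimov [2] studied the initial value problem by inverse scattering. Dubrovsky and Konopelchenko found localized solutions for stationary [3] and time dependent [4] boundaries, and Imai [5] expressed such solutions by Gram determinants. Global existence for small data is due to Hayashi and Saut [6]. Vijayalakshmi and Lakshmanan [7] brought the boundaries into Hirota's bilinear equations. From a seed $p(\xi,t)q(\eta,t)$ they obtained lumps, dromions and mixed structures.

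In [7] it is also suggested that one may choose $p$ and $q$ freely and read off the boundaries. However, the resulting function $m_1=(p_t-ip_{\xi\xi})/p_\xi$ is in general not real, and for a seed with $N$ terms the same $m_1$ has to serve $N$ functions. Fokas and Santini [8] showed that boundaries can move the dromions of the Davey–Stewartson I equation. To our knowledge, the structures that boundaries can reach have not been determined for IE I. In this paper we determine them, within each rank and up to arbitrarily small errors.

The problem is related to the bilinear control of Schrödinger equations [9, 10]. From Beauchard and Pozzoli [10] we borrow the use of diffeomorphisms, and of compositions and limits of operations that take little time. Those works concern unitary evolutions with controlled potentials. Here the control multiplies a derivative and the conserved form is indefinite. Our main step combines a binary Darboux transformation (see [5, 11]) with an explicit approximation of Runge type (compare [12]).

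Section 2 recalls the determinant solutions and states the theorem. Section 3 proves necessity. Sufficiency is proved in section 4 for the linear problem and in section 5 for the spin field. Section 6 gives applications, and section 7 discusses the scope of the result.

## 2. Determinant solutions of IE I in light cone coordinates

We write $\mathcal S$ for the Schwartz space. A spin field is *localized* if $S-(0,0,1)\in\mathcal S(\mathbb R^2)$, and convergence refers to this topology. A localized solution is a smooth curve of such fields satisfying (1.1) and (1.2). Boundaries are smooth and bounded with all derivatives. We put $(\partial_0,\partial_1,\partial_2)=(\partial_t,\partial_\xi,\partial_\eta)$, and a prime denotes a spatial derivative.

### 2.1 The equation in a moving frame

Let $S^+=S_1+iS_2$ and $M=\begin{pmatrix}S_3&S^+\\ \overline{S^+}&-S_3\end{pmatrix}$. Define unit vectors $n_1,n_2\in\mathbb C^2$ by

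$$\partial_2n_1=\tfrac12(\partial_2M)Mn_1,\quad n_1|_{\eta=-\infty}=e_1,\qquad \partial_1n_2=\tfrac12(\partial_1M)Mn_2,\quad n_2|_{\xi=-\infty}=e_2 .$$

These are the eigenvectors of $M$ for the eigenvalues $1$ and $-1$ that have the stated limits and satisfy $n_1^\dagger\partial_2n_1=n_2^\dagger\partial_1n_2=0$. The matrix $G=(n_1,n_2)$ is unitary, and

$$G^{-1}\partial_1G=\begin{pmatrix}\delta_1&\gamma_1\\-\bar\gamma_1&0\end{pmatrix},\qquad G^{-1}\partial_2G=\begin{pmatrix}0&\gamma_2\\-\bar\gamma_2&-\delta_2\end{pmatrix},\tag{2.1}$$

with $\delta_j$ imaginary. The functions $\gamma_j=n_1^\dagger\partial_jn_2=-\frac12n_1^\dagger(\partial_jM)n_2$ lie in $\mathcal S(\mathbb R^2)$ and depend continuously on $S$. We define $\gamma_0$ in the same way.

The $(1,2)$ entries of $G^{-1}(\partial_jM)G$ and $G^{-1}(\partial_j^2M)G$ are $-2\gamma_j$ and $-2(\partial_j+\delta_j)\gamma_j$. The first of these, the compatibility of (2.1), and (1.2) give

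$$\rho=4\,\mathrm{Im}\,\bar\gamma_1\gamma_2,\quad \partial_2\delta_1=-\partial_1\delta_2=\tfrac i2\rho,\quad \phi_\xi=m_1-2i\delta_1,\quad \phi_\eta=m_2+2i\delta_2 .\tag{2.2}$$

Hence (1.1) and (1.2) are equivalent to

$$\mathcal E:=\gamma_0-m_1\gamma_1+m_2\gamma_2-i\sum_{j=1,2}(\partial_j-\delta_j)\gamma_j=0 .\tag{2.3}$$

### 2.2 The linear problem of the boundaries

As in [4, 5, 7], the basic linear equation is

$$p_t=ip''+m\,p',\qquad m\ \text{real}.\tag{2.4}$$

The operator $m\partial$ is skew-adjoint up to a bounded term. The usual energy estimates therefore hold in both time directions, in $H^k$ and in the norms $\sum_{a+b\le k}\|\xi^a\partial^bp\|_{L^2}$. They are uniform if $ip''$ is multiplied by $\epsilon\in[0,1]$. Thus (2.4) is well posed in $\mathcal S$.

By Duhamel's formula, the solution depends continuously on $m$. The same formula shows that a boundary which is piecewise smooth in $t$ can be replaced by one in $C_c^\infty(\mathbb R\times(0,T))$, with an arbitrarily small change in the final value of a given solution.

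Solutions with $m=0$ are called *free*. Any two solutions of (2.4) satisfy

$$(\bar uv')_t=\big(i(\bar uv''-\bar u'v')+m\bar uv'\big)'.\tag{2.5}$$

So the indefinite Hermitian form $[u,v]=-i\int\bar uv'$ is conserved.

### 2.3 Localized structures of rank $N$

Let $p(\xi)$ be a row and $q(\eta)$ a column, each with $N$ linearly independent Schwartz components. Put

$$P=\int_{-\infty}^\xi p^\dagger p',\quad R=\int_{-\infty}^\eta q\,q'^\dagger,\quad \Phi=\begin{pmatrix}p&0\\0&q^\dagger\end{pmatrix},\quad \Theta=\begin{pmatrix}P&-I\\I&R\end{pmatrix}.$$

The pair $(p,q)$ is *regular* if $\tau=\det\Theta=\det(I+PR)$ has no zero on $[-\infty,\infty]^2$. Since $\Theta+\Theta^\dagger=\Phi^\dagger\Phi$, the matrix

$$G=I-\Phi\Theta^{-1}\Phi^\dagger\tag{2.6}$$

is then unitary. Its off-diagonal entries are Schwartz functions. Hence $M=G\,\mathrm{diag}(1,-1)\,G^{-1}$ defines a localized field, which depends continuously on $(p,q)$. We call it a *structure of rank $N$*. Its stereographic variable is

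$$\omega=\frac{S^+}{1+S_3}=-\frac{G_{12}}{G_{22}}=p\,(I-R^\dagger P)^{-1}q .\tag{2.7}$$

For $N=1$ this is the Hirota form $pq/(1+f_2)$ of [7], with $f_2=-\bar RP$. The next statement is known in substance [4, 5]. We prove it to fix the conventions.

**Proposition 1.** *The matrix (2.6) is the frame of section 2.1. If $p$ and $q$ solve (2.4) with $m=m_1$ and $m=-m_2$ respectively, and the pair stays regular, then $S$ is a localized solution of IE I.*

*Proof.* Let $\nabla=\partial_t-m_1\partial_1+m_2\partial_2$, $\epsilon_1=1$ and $\epsilon_2=-1$. Write $\Phi_j=\partial_j\Phi$. By (2.5),

$$\nabla\Phi=i\sum\epsilon_j\Phi_{jj},\qquad \partial_j\Theta=\Phi^\dagger\Phi_j,\qquad \nabla\Theta=\Phi^\dagger\nabla\Phi-i\sum\epsilon_j\Phi_j^\dagger\Phi_j .$$

Put $W_j=\Phi_j\Theta^{-1}\Phi^\dagger$ and $W_0=(\nabla\Phi)\Theta^{-1}\Phi^\dagger$. The identity $\Phi\Theta^{-1}=-G\Phi(\Theta^\dagger)^{-1}$ gives

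$$G^{-1}\partial_jG=W_j^\dagger-W_j,\qquad G^{-1}\nabla G=W_0^\dagger-W_0+i\sum\epsilon_jW_j^\dagger W_j .$$

Here $W_1=\begin{pmatrix}a&b\\0&0\end{pmatrix}$ and $W_2=\begin{pmatrix}0&0\\c&d\end{pmatrix}$. So (2.1) holds with $\gamma_1=-b$, $\gamma_2=\bar c$, $\delta_1=\bar a-a$ and $\delta_2=d-\bar d$. The limits of $n_1,n_2$ are correct, because the upper left block of $\Theta^{-1}$ vanishes when $R=0$ and the lower right block vanishes when $P=0$.

Off the diagonal, $W_0$ equals $i\sum\epsilon_j(\partial_jW_j+W_j^2)$. Therefore

$$(G^{-1}\nabla G)_{12}=i(\bar c_\eta+\bar d\bar c)-i(b_\xi+ab)+i(\bar ab-\bar cd),$$

which is (2.3). ∎

The *Gram pair* of $(p,q)$ consists of the Hermitian matrices

$$A=-iP(+\infty),\qquad B=iR(+\infty),\qquad\text{that is,}\quad A_{jk}=[p_j,p_k],\quad B_{jk}=[q_k,q_j].$$

For invertible $X$, the pair $(pX,X^{-1}q)$ gives the same $G$. It is therefore natural to consider the orbit

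$$\mathcal O(A,B)=\big\{\big(X^\dagger AX,\ X^{-1}B(X^\dagger)^{-1}\big):X\in GL(N,\mathbb C)\big\}.$$

**Theorem.** *Let $S^0$ and $S^1$ be structures of rank $N$, with Gram pairs $(A^0,B^0)$ and $(A^1,B^1)$. The following are equivalent.*

1. *For every $T>0$ and every neighbourhood of $S^1$, there are boundaries $m_1,m_2\in C_c^\infty(\mathbb R\times(0,T))$ and a localized solution on $[0,T]$ with $S(0)=S^0$ and $S(T)$ in that neighbourhood.*
2. *Every neighbourhood of $S^1$ is entered at some time by some localized solution that starts at $S^0$, for some boundaries.*
3. *$(A^1,B^1)$ lies in the closure of $\mathcal O(A^0,B^0)$.*

Clearly (1) implies (2).

## 3. The role of boundaries: what they cannot change

We show that (2) implies (3). For this we recover $p$ and $q$ continuously from $S$, using the Lax pair of IE I [1, 2].

For any localized field, consider vectors $\chi$ with $\chi_\xi=\alpha n_1$ and $\chi_\eta=\beta n_2$. By (2.1), the compatibility condition is

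$$\alpha_\eta=\gamma_1\beta,\qquad \beta_\xi=-\bar\gamma_2\alpha .\tag{3.1}$$

Given $u\in\mathcal S$, impose $\alpha|_{\eta=-\infty}=u'$ and $\beta|_{\xi=+\infty}=0$. This is a Volterra system with a rapidly decreasing kernel. Successive approximation gives a unique bounded solution, and applies equally to the differentiated system. So the solution is bounded with all derivatives and depends continuously on $S$. Define

$$\Lambda_1u=\beta|_{\xi=-\infty}=\int\bar\gamma_2\alpha\,d\xi .$$

Likewise, put $\Lambda_2v=\alpha|_{\eta=-\infty}$ for the solution with $\beta|_{\xi=-\infty}=v'$ and $\alpha|_{\eta=+\infty}=0$. Both $\Lambda_1u$ and $\Lambda_2v$ are continuous functions of $S$ with values in $\mathcal S$.

**Lemma 2.** *For the structure given by $(p,q)$,*

$$\Lambda_1u=-q'^\dagger\int p^\dagger u',\qquad \Lambda_2v=p'\int q\,v' .\tag{3.2}$$

*Along any localized solution that starts at this structure, (3.2) persists, with $p$ and $q$ evolved as in Proposition 1.*

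*Proof.* Let $\sigma=(\sigma_1,\sigma_2)$ solve $\Theta\sigma=\big(\int_{-\infty}^\xi p^\dagger u',\ \int_{-\infty}^\eta qv'\big)$, and put $\chi=(u,v)^T-\Phi\sigma$. Differentiation gives $d\chi=G\,(d(u,v)^T-d\Phi\,\sigma)$. Hence

$$\alpha=u'-p'\sigma_1,\qquad \beta=v'-q'^\dagger\sigma_2$$

solve (3.1), with $\alpha|_{\eta=-\infty}=u'$ and $\beta|_{\xi=-\infty}=v'$.

If $v=-q^\dagger k$ with $k=\int p^\dagger u'$, then $\sigma=(0,-k)$ at $\xi=+\infty$, so $\beta$ vanishes there. If $u=pk$ with $k=\int qv'$, then $\sigma=(k,0)$ at $\eta=+\infty$, so $\alpha$ vanishes there. This proves (3.2).

Now take any localized solution. Let $u$ solve (2.4) with $m=m_1$, and let $\chi(t)$ be the corresponding vector in the definition of $\Lambda_1$. Put

$$\mathcal L=iM(\partial_\xi^2+\partial_\eta^2)+\phi_\xi\partial_\xi-\phi_\eta\partial_\eta,\qquad \tilde\chi=\chi_t-\mathcal L\chi .$$

By (2.1),

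$$G^{-1}\mathcal L\chi=\begin{pmatrix}i(\alpha_\xi+\delta_1\alpha+\gamma_2\beta)+\phi_\xi\alpha\\-i(\beta_\eta-\delta_2\beta-\bar\gamma_1\alpha)-\phi_\eta\beta\end{pmatrix}.$$

Differentiating once more and using (2.2) and (3.1), we get $n_2^\dagger\tilde\chi_\xi=-\bar{\mathcal E}\alpha=0$ and $n_1^\dagger\tilde\chi_\eta=\mathcal E\beta=0$. So $\tilde\chi$ also gives a bounded solution of (3.1).

As $\eta\to-\infty$, we have $\tilde\chi_\xi\to(u_t-iu''-m_1u')'e_1=0$. As $\xi\to+\infty$, we have $\tilde\chi_\eta\to0$. By uniqueness, $\tilde\chi_\eta\equiv0$. Letting $\xi\to-\infty$, we find that $w=\Lambda_1u$ satisfies

$$w_t+iw''+(m_2w)'=0 .$$

This is the equation of $q'^\dagger$, and $\int p^\dagger u'$ is conserved. So the first formula in (3.2) persists. The second follows on interchanging the roles of $\xi$ and $\eta$. ∎

Assume (2), and let the reached states converge to $S^1$. Let $(p^n,q^n)$ be the evolved pairs attached to them by Lemma 2. Their Gram pair is $(A^0,B^0)$. Choose rows $u,v$ of Schwartz functions with $\int p^{1\dagger}u'=I$ and $\int q^1v'=I$, where $(p^1,q^1)$ represents $S^1$. To avoid a clash of indices, we let $n$ start from $2$.

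Put $X_n=\int p^{n\dagger}u'$. Continuity of $\Lambda_1$ gives $X_n^\dagger q^n\to q^1$. The components of $q^1$ are independent, so $X_n$ is invertible for large $n$. Replace $(p^n,q^n)$ by $(p^n(X_n^\dagger)^{-1},X_n^\dagger q^n)$. Then $q^n\to q^1$ and $\int q^nv'\to I$, so continuity of $\Lambda_2$ gives $p^n\to p^1$. The Gram pairs of these representatives lie in $\mathcal O(A^0,B^0)$ and converge to $(A^1,B^1)$. This is (3).

## 4. Time dependent boundaries: steering the linear problem

**Proposition 3.** *Let $p^0,p^1\in\mathcal S^N$ each have independent components, and suppose $[p^0_j,p^0_k]=[p^1_j,p^1_k]$ for all $j,k$. For any $T>0$, there is $m\in C_c^\infty(\mathbb R\times(0,T))$ for which (2.4) carries $p^0$ into any given neighbourhood of $p^1$ at time $T$.*

Write $p\rightsquigarrow r$ if piecewise smooth boundaries can carry $p$ arbitrarily close to $r$ in arbitrarily short time. This relation is closed in $r$. It is transitive because each propagator is continuous.

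Throughout, $\zeta$ is an even smooth cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

### 4.1 Fast boundaries: changes of variable

Let $h-\xi$ be bounded with all derivatives, and let $\inf h'>0$. Then

$$p\rightsquigarrow p\circ h .\tag{4.1}$$

Indeed, with $h_s=(1-s)\xi+sh$, the function $p\circ h_s$ solves $p_s=Vp'$, where $V=(h-\xi)/h_s'$. The boundary $m=\epsilon^{-1}V(\xi,t/\epsilon)$, applied for a time $\epsilon$, gives $p_s=i\epsilon p''+Vp'$. The two solutions differ by $O(\epsilon)$ in $\mathcal S$.

Next take

$$h_n(\xi)=\int_0^\xi\big(1+\zeta(n^{-1}\tan x)\tan^2x\big)\,dx,$$

where the second term is extended by zero outside $(-\pi/2,\pi/2)$. For $|\xi|\le\arctan n$ we have $h_n=\tan\xi$. Elsewhere $|h_n|\ge\max(n,|\xi|)$, and each derivative of $h_n$ is bounded by a power of $n$. Hence $p\rightsquigarrow p\circ\tan$, which has compact support when extended by zero.

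Conversely, the compactly supported functions $p(n\tan(\xi/n))$ tend to $p$ in $\mathcal S$. All these substitutions preserve the form $[\cdot,\cdot]$ and linear independence, and translations are covered by (4.1). So to prove $p^0\rightsquigarrow p^1$, we may assume that all components lie in

$$\mathcal D=C_c^\infty(-\infty,-2).$$

### 4.2 Darboux boundaries

Let $\psi$ be a free solution that decays exponentially, with its derivatives, as $\xi\to-\infty$. For real $c\ne0$ put

$$\theta=ic+\int_{-\infty}^\xi\bar\psi\psi',\qquad\text{so that}\quad \theta+\bar\theta=|\psi|^2 .$$

Suppose that $\theta$ has no zeros. For a free solution $r$ and a constant $b$, the function

$$z=D(t)(r,b):=r-\psi\sigma,\qquad \sigma=\theta^{-1}\Big(b+\int_{-\infty}^\xi\bar\psi r'\Big),\tag{4.2}$$

solves (2.4) with the real boundary

$$m=-4\,\mathrm{Im}(\theta'/\theta).\tag{4.3}$$

To check this, put $y_k=r^{(k)}-\psi^{(k)}\sigma$. By (2.5), $\sigma'=\bar\psi y_1/\theta$ and $\sigma_t=i(\bar\psi y_2-\bar\psi'y_1)/\theta$. Hence

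$$z'=-\frac{\bar\theta}{\theta}y_1,\qquad y_1'=y_2-\frac{\theta'}{\theta}y_1,\qquad z_t=-\frac i\theta(\bar\theta y_2-\bar\theta'y_1),$$

and these give $z_t-iz''=mz'$. A right inverse of $D(t)$ is given by

$$\sigma=\int_\xi^\infty\frac{\bar\psi}{\bar\theta}\,z',\qquad r=z+\psi\sigma,\qquad b=ic\,\sigma(-\infty),\tag{4.4}$$

because these formulas imply $(\theta\sigma)'=\bar\psi r'$.

### 4.3 A free wave hidden behind a soliton

We now choose $\psi$ so that $D$ changes by a finite amount in a very short time. The function $\psi$ will contain a free wave that is almost zero on a half line at first, and almost equal to a prescribed bump shortly afterwards. This wave may be very large on the other half line. There it is masked by a steeper exponential, which produces only a narrow soliton.

Let

$$s(y)=\frac{e^y}{i+\frac12e^{2y}},\qquad k(y)=\frac y{\sqrt{1+y^2}} .$$

Put $\tilde s=s\circ k^{-1}$ on $(-1,1)$ and $\tilde s=0$ elsewhere. This function is smooth and vanishes to infinite order at $\pm1$. We identify $(r,b)\in\mathcal D\oplus\mathbb C$ with $r-b\tilde s$. For $a\in\mathcal D$ which is a constant multiple of a real function, define

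$$T_a(r,b)=\Big(r-\frac{a}{i+\frac12|a|^2}\Big(b+\int_{-\infty}^\xi\bar ar'\Big),\ \ b+\int_{-\infty}^\infty\bar ar'\Big).\tag{4.5}$$

**Lemma 4.** *For every row $z$ with components in $\mathcal D\oplus\mathbb C$, we have $z\rightsquigarrow T_az$.*

*Proof.* Let $d\to\infty$ through the integers. Put $t_1=d^{-1/2}$ and $t_0=t_1/d^2$. Choose $\kappa\in[d^4,2d^4]$ with $\kappa^2(t_1-t_0)\in2\pi\mathbb Z$, and set

$$E=e^{\kappa\xi},\qquad \mu=1+E,\qquad a_0=0,\qquad a_1=a .$$

A family of functions is *negligible* if each Schwartz seminorm is $O(d^{-n})$ for every $n$. A family of operators is *moderate* if each seminorm of the image is at most a power of $d$ times a seminorm of the argument. Moderate families preserve negligibility.

*Step 1: the free wave.* For $x=e^{\xi-2}\in[0,1]$, let

$$F(x)=a(\xi)\,e^{-i(\xi-2)^2/4t_1}.$$

This function vanishes near $x=0$, and $\|F\|_{C^l}=O(d^{l/2})$. Its $n$th Chebyshev coefficient on $[0,1]$ is therefore $O(n^{-l}d^{l/2})$ for every $l$. The $n$th Chebyshev polynomial has $C^j$ norm $O(n^{2j})$, and the moduli of its coefficients sum to at most $6^n$.

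Truncate the series at degree $d$ and remove the constant term. This gives $\Pi(x)=\sum_{n=1}^dc_nx^n$ with $\sum|c_n|\le C^d$, and $\|F-\Pi\|_{C^j}$ decays faster than every power of $d$. Define

$$w=\sqrt{\frac{t_1}{t}}\;e^{i(\xi-2)^2/4t}\sum_{n=1}^dc_n\exp\Big(\frac{nt_1}{t}(\xi-2)+in^2t_1-\frac{in^2t_1^2}{t}\Big).\tag{4.6}$$

Each term is a multiple of $t^{-1/2}\exp\big(i(\xi-2-2int_1)^2/4t\big)$, so $w$ is free. It has the following bounds.

- For $\xi\le1$, $w(t_1)-a=e^{i(\xi-2)^2/4t_1}(\Pi-F)$. Since $\Pi-F$ vanishes at $x=0$, this is $O(d^{-n}e^{\xi})$ for every $n$.
- For $\xi\le1$, $|w(t_0)|\le C^de^{d^2(\xi-2)}$.
- For $\xi\ge1$ and $t_0\le t\le t_1$, $|w|\le C^de^{d^3\xi}$, whereas $\mu\ge e^{d^4\xi}$.

Derivatives obey the same bounds, up to polynomial factors in $d$ and $\xi$. Thus $(w(t_j)-a_j)/\mu$ is negligible for $j=0,1$.

*Step 2: the boundary.* Take

$$\psi=w+e^{\kappa\xi+i\kappa^2(t-t_0)}+\epsilon e^{\xi+it},\qquad |\epsilon|<e^{-d}.$$

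By Sard's theorem we can choose $\epsilon\in\mathbb C$ so that the zeros of $\psi$ are isolated, and hence countable. Since $2\,\mathrm{Re}\,\theta=|\psi|^2$, we can then choose $c\in(1,1+e^{-d})$ so that $\theta$ has no zeros.

As $\xi\to-\infty$, $\theta\to ic$. As $\xi\to+\infty$, $\theta/E^2\to\frac12$. Both limits are approached exponentially fast, with derivatives. So (4.3) is a smooth, exponentially decaying boundary on $[t_0,t_1]$, and $D(t)$ takes values in $\mathcal S$.

*Step 3: estimates at the two end times.* For $l=1,2$, the operators

$$I_ly=\mu^{-l}\int_{-\infty}^\xi\mu^ly$$

are moderate. Indeed, $|I_ly|\le\int_{-\infty}^\xi|y|$. For $\xi>0$, splitting the integral at $\xi/2$ gives $|I_ly|\le4e^{-\kappa\xi/2}\|y\|_{L^1}+\int_{\xi/2}^\infty|y|$. The derivatives are estimated from $(I_ly)'=y-l(\mu'/\mu)I_ly$.

By step 1, at $t=t_j$ the function $(\psi-a_j-E)/\mu$ is negligible. Put

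$$\theta_j=i+\tfrac12|a_j|^2+\tfrac12E^2,\qquad\text{so that}\quad |\theta_j|\ge\mu^2/6 .$$

The function $a_j$ has constant phase, and $E$ is exponentially small on its support. Hence $(\bar\psi\psi'-\theta_j')/\mu^2$ is negligible. Applying $I_2$, we see that $(\theta-\theta_j)/\mu^2$ and each of its derivatives are uniformly $O(d^{-n})$ for every $n$.

It follows that all derivatives of $\psi/\mu$ and $\mu^2/\theta$ are bounded by powers of $d$, and so are the Schwartz seminorms of $\psi/\mu^2$. Write

$$D(t_j)(r,b)=r-\frac{\mu^2}{\theta}\Big(b\,\frac{\psi}{\mu^2}+\frac\psi\mu\,I_1\Big(\frac{\bar\psi}{\mu}r'\Big)\Big).$$

This shows that $D(t_j)$ is moderate. It also shows that replacing $\psi,\theta$ by $a_j+E,\theta_j$ causes only a negligible error on bounded sets.

The right inverse (4.4) is moderate as well. Indeed, $|\mu\int_\xi^\infty\mu^{-1}y|\le\int_\xi^\infty|y|$ gives boundedness and rapid decay at $+\infty$, and the remaining factor $\psi/\mu$ gives rapid decay at $-\infty$. Derivatives are treated as for $I_l$. Hence the propagator of (4.3) from $t_0$ to $t_1$,

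$$U=D(t_1)\,\big(e^{i(t_1-t_0)\partial^2}\oplus1\big)\,D(t_0)^{-1},$$

is moderate.

Now let $(r,b)$ range over a bounded subset of $\mathcal D\oplus\mathbb C$. On $\xi\le-1$ the function $E$ is negligible, and on $\xi\ge-2$ both $a$ and $r$ vanish. Therefore

$$D(t_j)(r,b)=r^*-b^*s(\kappa\xi)+\text{negligible},\qquad (r^*,b^*)=T_{a_j}(r,b).\tag{4.7}$$

*Step 4: matching the scales.* Put $h=\zeta(\xi)k(\kappa\xi)+(1-\zeta(\xi))\xi$. This map is the identity outside $[-2,2]$, and

$$h'\ge\zeta\kappa k'(\kappa\xi)+1-\zeta\ge C^{-1}\kappa^{-2}.$$

So composition with $h$ and with $h^{-1}$ is moderate. On $[-1,1]$ we have $\tilde s\circ h=s(\kappa\xi)$. Elsewhere $|h|\ge k(\kappa)=1-O(\kappa^{-2})$, and both functions are negligible. Hence

$$(r-b\tilde s)\circ h=r-b\,s(\kappa\xi)+\text{negligible}.\tag{4.8}$$

Fix $(r,b)$. Let $r_d$ be $e^{i(t_1-t_0)\partial^2}r$ multiplied by a fixed cutoff in $\mathcal D$ that equals $1$ near the support of $r$. Then $r_d\to r$. The part cut off is negligible, because all its time derivatives vanish at the initial time.

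Now compose with $h$, apply $U$, and compose with $h^{-1}$. By (4.7) and (4.8), these three operations send $(r,b)$ to $T_a(r_d,b)$ plus a negligible term. This tends to $T_a(r,b)$. The operations do not depend on $(r,b)$, so they act simultaneously on all components of $z$. By (4.1) they can be approximated in a total time less than $2t_1$, which tends to zero. ∎

### 4.4 Proof of Proposition 3

Fix a compact interval in $(-\infty,-2)$. On pairs $(r,b)$ with $r$ supported in it, and in the operator norm of each $C^l\oplus\mathbb C$ with $l\ge1$, (4.5) gives

$$T_{\epsilon a}=1+\epsilon F_a+O(\epsilon^2),\qquad F_a(r,b)=i\,(ba,\ [a,r]).$$

The operator $F_a$ is real-linear in $a$. For any $a=a'+ia''\in\mathcal D$, where $a'$ and $a''$ now denote the real and imaginary parts, we get $(T_{a'/n}T_{ia''/n})^n\to e^{F_a}$. By Lemma 4, $z\rightsquigarrow e^{F_a}z$.

The form $[\cdot,\cdot]$ is nondegenerate on $\mathcal D$. So the components of $p^0$ and $p^1$ lie in a finite dimensional nondegenerate subspace $W\subset\mathcal D$. Give $W\oplus\mathbb C$ the Hermitian form $[r,r]+|b|^2$.

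The operators $F_a$ with $a\in W$ make up the off-diagonal part $\mathfrak p$ of the simple Lie algebra $\mathfrak{su}(W\oplus\mathbb C)$. Since $\mathfrak p$ together with its brackets spans a nonzero ideal, $\mathfrak p$ generates the whole algebra. Hence the $e^{F_a}$ generate the connected group $SU(W\oplus\mathbb C)$.

By Witt's extension theorem, some isometry $u$ of $W$ sends each $p^0_j$ to $p^1_j$. Then $u\oplus(\det u)^{-1}$ belongs to this group, and $p^0\rightsquigarrow p^1$.

To arrive at the prescribed time $T$, first steer $p^0$ close to $e^{-iT\partial^2}p^1$ in a short time, and then put $m=0$. Finally, smooth the boundary and cut it off as in section 2.2. ∎

## 5. Regularity of the steered structure

The boundaries of section 4 might make $\tau$ vanish at an intermediate time. We show that a small change of the boundaries prevents this.

### 5.1 Small variations of a boundary

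**Lemma 5.** *Let $p$ solve (2.4) and have independent components. Suppose $m=0$ for $t\le t_*$, and let $t_2>t_*>0$. Let $\nu\in(H^{-1})^N$ satisfy $\mathrm{Re}\langle\nu,\delta p(t_2)\rangle=0$ for all first variations produced by real $\delta m\in C_c^\infty(\mathbb R\times(0,t_*))$. Then $\nu=p'(t_2)Z$ for a constant matrix $Z$.*

*Proof.* Extend $\nu$ to earlier times by the adjoint evolution. By (2.5), $u=p'$ obeys the same evolution. For $0<t<t_*$ both are free, and Duhamel's formula gives $u\nu^\dagger+\nu u^\dagger=0$. The Fourier transform of this identity is

$$\int\big(\hat u(k+\ell)\hat\nu(k)^\dagger+\hat\nu(k+\ell)\hat u(k)^\dagger\big)\,dk=0 .$$

Each time derivative inserts a factor $-i\ell(2k+\ell)$. Thus all moments in $k$ vanish for $\ell\ne0$, and by continuity for all $\ell$. It follows that

$$u^{(a)}\nu^{(b)\dagger}+\nu^{(a)}u^{(b)\dagger}=0\qquad\text{for all }a,b\ge0 .\tag{5.1}$$

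We use Holmgren's theorem in the following form: a free solution that vanishes on a rectangle vanishes for all $\xi$ at those times.

The Wronskian of $u_1,\dots,u_N$ is not identically zero for $0<t<t_*$. Otherwise, take the least $n$ for which the Wronskian of $u_1,\dots,u_n$ vanishes identically. On some rectangle, $u_n=\sum_{j<n}c_j(t)u_j$ with $u_1,\dots,u_{n-1}$ independent. The equation forces the $c_j$ to be constant, and Holmgren's theorem then contradicts the independence of the $p_j$.

On a rectangle where the Wronskian is nonzero, (5.1) with $b<N$ gives $\nu^{(a)}=u^{(a)}Z$ for all $a$, with one matrix of distributions $Z$. Differentiation gives $u^{(a)}Z_\xi=0$ for all $a$, so $Z_\xi=0$. The equation then gives $u^{(a)}Z_t=0$, so $Z$ is constant. By Holmgren's theorem, $\nu=uZ$ on the whole line at those times, and therefore at all times. ∎

Write $P=\frac12p^\dagger p+iH$ and $R=\frac12qq^\dagger+iH'$, where $H$ and $H'$ are Hermitian matrices. Lemma 5 has two consequences at the time $t_2$.

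**(a)** The values of $\delta p$ at finitely many points can be prescribed freely. Indeed, no nonzero combination of delta functions has the form $p'Z$.

**(b)** Suppose the $p_j$ are independent on each side of $\xi_0$. Then $(\delta p(\xi_0),\delta H(\xi_0))$ can be prescribed freely. Indeed, up to terms in $\delta p(\xi_0)$,

$$i\,\delta H(\xi_0)=\int_{-\infty}^{\xi_0}(\delta p^\dagger p'-p'^\dagger\delta p).$$

So an annihilating functional has the form $\nu=v\,\delta(\xi-\xi_0)+\mathbf 1_{\xi<\xi_0}\,p'Y$, with $v$ a constant row and $Y$ anti-Hermitian. The identity $\nu=p'Z$ forces $v=0$, then $Z=0$, and then $Y=0$.

The same statements hold for $q$ and $H'$.

### 5.2 Avoiding the zeros of $\tau$

Let $\mathcal M$ be the Fréchet space of pairs of real Schwartz functions of two variables supported in $0\le t\le T$. The pairs with compact support in $\mathbb R\times(0,T)$ are dense in $\mathcal M$.

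**Proposition 6.** *Fix a regular initial pair $(p,q)$. The boundaries in $\mathcal M$ for which it stays regular on $[0,T]$ form an open dense set.*

*Proof.* Openness follows from the compactness of $[-\infty,\infty]^2\times[0,T]$. We have $\tau=1$ when $\xi$ or $\eta$ equals $-\infty$. At the corner $(+\infty,+\infty)$, the value $\tau=\det(I+AB)\neq0$ is conserved. By Baire's theorem, it suffices to prove that for each large integer $L$ the open condition

$$\tau\ne0\quad\text{on}\quad\big([-L,L]\cup\{+\infty\}\big)^2\times[1/L,T]\tag{5.2}$$

is dense.

We first count dimensions. Suppose $\Theta v=0$ with $v=(v_1,v_2)\ne0$. Then $|\Phi v|^2=2\,\mathrm{Re}\,v^\dagger\Theta v=0$, and so

$$pv_1=0,\qquad iHv_1=v_2,\qquad q^\dagger v_2=0,\qquad iH'v_2=-v_1 .\tag{5.3}$$

Here $v_1,v_2\ne0$ and $\mathrm{Re}\,v_1^\dagger v_2=0$. Such vectors $v$, taken up to a complex factor, form a set of real dimension $4N-3$. For each of them, (5.3) imposes $2N+1$ real conditions on $(p,H)$ and as many on $(q,H')$. So the values of $(p,H,q,H')$ with $\tau=0$ form a semialgebraic set of codimension at least $5$.

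On the edge $\xi=+\infty$ we have $p=0$ and $H=A$, so $v_2=iAv_1$. The vectors $v$ then form a set of dimension at most $2N-2$, and the bad values of $(q,H')$ have codimension at least $3$. The other edge is symmetric.

We use the following form of Sard's theorem. Suppose that a smooth map depends on the boundaries and on a point of a compact box of dimension $k$, and that its derivative in the boundaries is onto at every point of the box. By compactness, finitely many variations suffice for this. Then almost every small combination of these variations makes the map avoid a given semialgebraic set of codimension greater than $k$.

Start from compactly supported boundaries. They vanish for $t\le t_*$, for some $t_*\in(0,1/L)$. Fix $N$ points to the right of $L$ and $N$ points to the left of $-L$. Singular complex matrices have real codimension $2$. So by (a), a small variation makes the matrices of values of $p$, and of $q$, at each group of points invertible for all $t\in[1/L,T]$.

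The new boundaries still have compact support, and (b) now applies at every point of $[-L,L]$. The variables $(\xi,\eta,t)$ number $3<5$, and on the edges they number $2<3$. A second small variation therefore gives (5.2). ∎

### 5.3 Completion of the proof of the theorem

Assume (3). Choose $(A_n,B_n)\in\mathcal O(A^0,B^0)$ converging to $(A^1,B^1)$.

Take a row $u$ with $[p^1_j,u_k]=\delta_{jk}$. For Hermitian $Y$, the Gram matrix of $p^1+uY$ is $A^1+2Y+O(|Y|^2)$. By the inverse function theorem, there are rows converging to $p^1$ whose Gram matrices are $A_n$. The same holds for $q^1$ and $B_n$. For large $n$ the resulting pair is regular, and its structure lies in the interior of the given neighbourhood of $S^1$.

The field $S^0$ has a representative with Gram pair $(A_n,B_n)$. Apply Proposition 3 to its two factors. This gives boundaries that bring it as close as we wish to the chosen pair at time $T$. By Proposition 6, arbitrarily close compactly supported boundaries also keep the pair regular on $[0,T]$. Proposition 1 then gives the solution required in (1). ∎

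## 6. Localized coherent structures generated by the boundaries

### 6.1 Dromions

For $N=1$, the orbit of $(A,B)\in\mathbb R^2$ is $\{(\lambda A,B/\lambda):\lambda>0\}$. If $AB\ne0$, it is closed. The product $AB$ and the sign of $A$ are then the only obstructions to steering.

Consider the dromion of [4, 7] at $t=0$, with vanishing position constants and $\lambda_I=\mathrm{Im}\,\lambda<0$. Its profile is

$$p=\frac{e^{i\xi/\lambda}}{\Delta},\qquad \Delta=1+\frac{\bar\lambda}{\lambda_I}\,e^{2\lambda_I\xi/|\lambda|^2},\qquad\text{which gives}\quad P=\frac1{2i\Delta}.$$

The profile $q$ has the same form, with its own parameter. Thus $A=B=-\frac12$, whatever the widths and velocities.

Any two of these dromions can therefore be converted into each other, to any accuracy and in any time. Each can also be formed from any other regular pair with $AB=\frac14$ and $A<0$, for example from suitable modulated Gaussians. No other structure of rank one can be steered arbitrarily close to them.

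### 6.2 Lumps

The lump of [4, 7] has the profile

$$p=\frac{e^{i\xi/l}}{\xi-il/2},\qquad\text{which gives}\quad P=-\frac{i}{l\,(\xi-il/2)},$$

with $l$ real and nonzero, and similarly for $q$. Hence $A=B=0$.

Cut the profiles off far away, and restore $A=B=0$ by adding small distant bumps. The resulting regular Schwartz pairs converge to the lump profiles in every $H^k$. Their spin fields converge to the lump uniformly with all derivatives.

Real profiles also have $A=B=0$. So, starting from $p=\epsilon e^{-\xi^2}$ and $q=\epsilon e^{-\eta^2}$ with any small $\epsilon>0$, the boundaries can produce the lump to any accuracy in this uniform sense. By section 6.1, the same ripple cannot be steered arbitrarily close to those dromions in the Schwartz topology.

### 6.3 Multidromions

Suppose that $B^0A^0$ has $N$ distinct nonzero eigenvalues. The matrix $BA$ is self-adjoint for the form $A$, so two of its eigenvectors are $A$-orthogonal unless their eigenvalues are complex conjugate. In a normalized eigenbasis, $A$ is a direct sum of entries $\pm1$ and blocks $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and $B$ is then determined by the eigenvalues. These data are preserved under limits, so the orbit is closed.

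Condition (3) thus becomes the following finite test:

- $B^1A^1$ has the same eigenvalues as $B^0A^0$.
- For each real eigenvalue, the sign of $v^\dagger Av$ on its eigenvector $v$ is the same for both structures.

### 6.4 Reversal and a universal solution

A regular evolution keeps $(A,B)$ fixed. By the theorem, its effect can be undone to any accuracy in any time. In particular, a structure that has dispersed under zero boundaries can be refocused.

Now fix an orbit, and take a countable dense set of the structures whose Gram pairs lie in it. Steer towards each of them infinitely often, with increasing accuracy, on successive unit time intervals. This gives a single pair of smooth boundaries on $t\ge0$ and a global smooth solution whose values at integer times are dense in the whole class.

## 7. Conclusions and Discussions

The explicit solutions of [3–5, 7] show that boundaries can sustain localized structures of IE I. We have determined how far they can transform such structures. Within each rank, the only obstruction is the closure of one orbit of pairs of Hermitian matrices. Position, width, velocity and shape are otherwise free, and the initial state may be of any size.

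The result has three limits. The initial state is taken exactly, but the target is only approached. We give no bound on the size of the boundaries in terms of the time and the accuracy. Finally, the theorem concerns structures of finite and equal rank. Exact steering, and the corresponding classification for all localized spin fields, are not settled here.
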